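\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hyp}{Assumption}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\D}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Sharp Stability of the Inverse Resonance Problem on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider two compactly supported potentials on the line, without half-bound states, whose reflection coefficients have $\eps$-close zeros and poles in a disk of radius $R$. We find the exact order, in both $R$ and $\eps$, of the largest possible uniform distance between their primitives once translations are normalized. For potentials bounded in $L^p$, $1<p<\infty$, it is $(R^{-2/3}+\eps)^{1-1/p}$. For potentials bounded in $L^1$ whose difference is bounded in $L^p$, the case treated by Bledsoe, it is $R^{-2(p-1)/(4p-1)}+\eps^{(p-1)/(2p-1)}$. The matching lower bounds come from pairs of potentials that share all their eigenvalues and resonances.
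\end{abstract}

\maketitle

\section{Introduction}
Let $q$ be a real, integrable, compactly supported potential in the equation
\begin{equation}\label{se}
-y''+q(x)y=z^2y,\quad x\in\real.
\end{equation}
Its left reflection coefficient is a meromorphic function of $z$, and the squares of the poles are the eigenvalues and resonances. On the line these numbers do not identify $q$; see Zworski \cite{Z} and Korotyaev \cite{K05}. If there is no half-bound state and the zeros of the reflection coefficient are also given, then only the freedom to translate $q$ remains \cite{K05,B}.

In practice one knows only the zeros and poles in some disk $\abs z<R$, each with an error $\eps$. Bledsoe \cite[Theorem 5.3]{B} showed that such data still locate the potential approximately. He takes $q$ and $\tilde q$ supported in $[-1,1]$, bounded in $L^1$, uniformly away from having a half-bound state, and normalized with respect to translation. If $q-\tilde q$ is bounded in $L^p$, $1<p\le2$, and $\eps$ lies below a threshold depending on $R$, he bounds $\sup_x|\int_x^1(q-\tilde q)|$ by a multiple of
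\begin{equation}\label{old}
(\log R)^{\frac{2(p-1)}{2p-1}}R^{-\frac{(p-1)^2}{9p(2p-1)}}+\eps^{6/7}R^{11/9}+\eps^{1/7}R^{1/9}.
\end{equation}

We know of no later improvement on the line. More has been done on the half-line. For exact data and a Dirichlet condition, Marletta, Shterenberg, and Weikard \cite{MSW} obtained the exponent $(p-1)^2/(6p(2p-1))$ of $1/R$, up to a logarithm. Geynts and Shkalikov \cite{GS19} raised it to any number below $(p-1)/(3p-2)$. Shterenberg \cite{S} recently obtained $(p-1)/(9p-3)$ for a Robin condition. Stability for other kinds of data is studied by Hitrik \cite{H} and Korotyaev \cite{K04}.

We determine the optimal estimate on the line. Under Bledsoe's hypotheses, but for all $1<p<\infty$ and with no relation between $\eps$ and $R$, we replace \eqref{old} by
\begin{equation}\label{new1}
R^{-\frac{2(p-1)}{4p-1}}+\eps^{\frac{p-1}{2p-1}}.
\end{equation}
If the potentials themselves are bounded in $L^p$, the estimate becomes
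\begin{equation}\label{new2}
(R^{-2/3}+\eps)^{1-1/p}.
\end{equation}
We also prove that \eqref{new1} and \eqref{new2} are attained, up to constant factors. For $p=2$ the exponent $1/54$ in \eqref{old} becomes $2/7$ and $1/3$, respectively, and the error due to $\eps$ no longer grows with $R$. For $p<3/2$ the optimal exponent in \eqref{new1} is smaller than the one in \cite{GS19}, so in that range the problem on the line is strictly less stable than the Dirichlet problem on the half-line.

From \cite{MSW,B} we keep the general plan of factoring out the known zeros and then separating low and high frequencies. The main new step shows that the resonances control the quadratic term of the factor left undetermined by the zeros of the reflection coefficient. The cubic term is then the first obstruction, and it accounts for the power $2/3$. The examples are made by reflecting zeros of the reflection coefficient in the real axis. That this operation produces potentials with the same resonances goes back to Korotyaev \cite{K05}; see \cite{KM} for Dirac operators. Our part is to choose the zeros and to control the norms through a number of reflections comparable to $R$.

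Section~\ref{scat} collects the scattering theory we need. Section~\ref{zeros} compares the scattering data of the two potentials, and section~\ref{kernel} turns the comparison into a bound on a kernel. The main result is Theorem~\ref{main}. Its Corollary~\ref{modshift} shows that, modulo translations, the dependence on $\eps$ is Lipschitz up to a logarithmic factor. The lower bounds are in Theorem~\ref{sharp}.

\section{Scattering theory}\label{scat}
All potentials are real, integrable, and supported in $[-\ell,\ell]$. In this section $C$ denotes constants depending only on $\ell$ and on an upper bound for the $L^1$-norms of the potentials. Objects belonging to $\tilde q$ carry a tilde. We write
\begin{equation*}
\hat v(z)=\int v(x)e^{2izx}\,dx,\qquad \norm v_*=\sup_{x\in\real}\abs{\int_x^\infty v(t)\,dt}.
\end{equation*}
Integrating over $(-\infty,x]$ instead changes $\norm v_*$ by at most a factor of two.

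The Jost solution $f(x,z)=e^{izx}m(x,z)$ is the solution of \eqref{se} equal to $e^{izx}$ for $x\ge\ell$. We use the following standard facts; see \cite[Section 2]{DT} or \cite[Section 2]{B}. First,
\begin{align}
\label{volt}m(x,z)&=1+\int_x^\infty\frac{e^{2iz(t-x)}-1}{2iz}\,q(t)m(t,z)\,dt\\
\label{mrep}&=1+\int_0^\infty K(x,y)e^{2izy}\,dy.
\end{align}
The kernel $K$ is real, is absolutely continuous in $x$, vanishes for $x+y\ge\ell$, and satisfies
\begin{equation}\label{Kb}
\abs{K(x,y)}\le C\norm q_1,\quad\abs{K_x(x,y)+q(x+y)}\le C\qquad(x\ge-\ell,\ y\ge0).
\end{equation}
Second, $2izf(x,z)=w(z)e^{izx}+s(z)e^{-izx}$ to the left of the support of $q$, where
\begin{equation}\label{ws}
w(z)=2iz-\int q(x)m(x,z)\,dx,\qquad s(z)=\int q(x)m(x,z)e^{2izx}\,dx.
\end{equation}
These entire functions obey
\begin{equation}\label{ident}
s(-\overline z)=\overline{s(z)},\qquad s(0)=-w(0),\qquad w(z)w(-z)=s(z)s(-z)+4z^2.
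\end{equation}
The left reflection coefficient is $s/w$, and a half-bound state is present when $w(0)=0$. If $w(0)\ne0$, then $s$ and $w$ have no common zero by \eqref{ident}. The zeros and poles of $s/w$ are then the zeros of $s$ and of $w$.

\begin{lem}\label{apriori}The following estimates hold.
\begin{itemize}
\item[(i)] For $\im z\ge0$ and $x\ge-\ell$, $\abs{m(x,z)-1}\le C/(1+\abs z)$ and $\abs{w(z)-2iz}\le C$.
\item[(ii)] For all $z$, $\abs{w(z)-2iz}+\abs{s(z)}\le Ce^{C\abs{\im z}}$ and $\abs{s(z)-\hat q(z)}\le C\norm q_1^2e^{C\abs{\im z}}$.
\item[(iii)] On a line $\im z=A\ge0$, $\abs{w(z)s(z)/(2iz)-\hat q(z)}\le Ce^{CA}/\abs z$.
\end{itemize}
\begin{proof}
By \eqref{mrep} and \eqref{Kb}, $\abs{m-1}\le C\norm q_1e^{C\abs{\im z}}$, and the exponential may be omitted when $\im z\ge0$. Inserting this in \eqref{volt} and \eqref{ws} gives (i) and (ii). For (iii), write the difference as $s(w-2iz)/(2iz)+(s-\hat q)$ and use (i) and \eqref{ws}.
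\end{proof}
\end{lem}

The next lemma links the potentials to the data in both directions. It uses products of solutions, a device due to Borg \cite{Bo}. Volterra operators are also estimated in the norm $\norm\cdot_*$ in \cite{S}.

\begin{lem}\label{glem}
Let $u=\tilde q-q$. There is an integrable function $g$, supported in $[-\ell,3\ell]$, such that
\begin{equation}\label{ghat}
\hat g(z)=\frac{w(z)\tilde s(z)-\tilde w(z)s(z)}{2iz}
\end{equation}
and $\norm{g-u}_\infty\le C$. Moreover, $C^{-1}\norm u\le\norm g\le C\norm u$ for the norm $\norm\cdot_*$ and for every $L^p$-norm.
\begin{proof}
We have $(f\tilde f'-f'\tilde f)'=uf\tilde f$. Integrating over $[-\ell,\ell]$ shows that the right side of \eqref{ghat} equals $\int uf\tilde f\,dx$. By \eqref{mrep},
\begin{equation*}
m\tilde m=1+\int_0^\infty H(x,y)e^{2izy}\,dy,\qquad H=K+\tilde K+K*\tilde K,
\end{equation*}
with convolution in $y$. For $x\ge-\ell$ the kernel $H$ is bounded by $C$ and vanishes when $y\ge2(\ell-x)$. Thus \eqref{ghat} holds with
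\begin{equation*}
g(t)=u(t)+\int_{-\infty}^tu(x)H(x,t-x)\,dx.
\end{equation*}
This function has the stated support, and $\abs{g(t)-u(t)}\le C\int_{-\infty}^t\abs u$. The claims about $L^p$-norms follow from this and Gronwall's inequality on $[-\ell,3\ell]$.

By \eqref{Kb}, $\norm{K(x,\cdot)-K(x',\cdot)}_1\le C\abs{x-x'}$ for $x,x'\ge-\ell$, and hence the same is true of $H$. So $H_1(x,y)=\int_0^yH(x,y')\,dy'$ is Lipschitz in both variables with constant $C$. Let $U$ and $V$ be the primitives of $u$ and $g$ that vanish at $-\ell$. Since $H_1(t,0)=0$, integration by parts gives
\begin{equation*}
V(t)-U(t)=\int_{-\ell}^tu(x)H_1(x,t-x)\,dx=-\int_{-\ell}^tU(x)\frac{d}{dx}H_1(x,t-x)\,dx.
\end{equation*}
Therefore $\abs{V(t)-U(t)}\le C\int_{-\ell}^t\abs U$. By Gronwall's inequality, the maxima of $\abs U$ and $\abs V$ on $[-\ell,3\ell]$ are comparable.
\end{proof}
\end{lem}

\section{What the zeros in a disk determine about $w$ and $s$}\label{zeros}
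\subsection{The setting and the plan of the proof}
Let $\D(z,t)$ be the open disk with center $z$ and radius $t$, and let $\D(t)=\D(0,t)$. The mean of a function $F$ over a disk $\D$, with respect to area, is denoted by $\avg F_\D$. Zeros are always counted with multiplicity.

\begin{definition}
For $Q,\delta>0$, the class $B_\delta(Q)$ is the set of potentials with $\norm q_1\le Q$ and $\abs{s(0)}\ge\delta$.
\end{definition}

\begin{definition}
Two potentials have \emph{$(R,\eps)$-close data} if the following holds both for $F=w$ and for $F=s$. There are finite lists $(a_n)$ and $(\tilde a_n)$ of zeros of $F$ and $\tilde F$, of equal length, which include all the zeros in $\D(R)$ and satisfy $\abs{a_n-\tilde a_n}\le\eps$.
\end{definition}

A zero inside $\D(R)$ may be paired with one outside. The condition is therefore slightly weaker than the one in \cite{B}, and it persists when $R$ is decreased or $\eps$ is increased.

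Replacing $q$ by $q(\cdot-\alpha)$ leaves $w$ unchanged and multiplies $s$ by $e^{2i\alpha z}$. When we wish to exclude translations, we use the normalization of \cite{B}.

\begin{hyp}\label{noshift}
$s'(0)/s(0)=\tilde s'(0)/\tilde s(0)$.
\end{hyp}

In this section and the next, $q,\tilde q\in B_\delta(Q)$ have $(R,\eps)$-close data, and constants may depend on $Q$, $\delta$, and $\ell$. We put
\begin{equation*}
L=\log R,\qquad\rho=R^{3/4},\qquad\eta=\rho^{-1}+\eps L,
\end{equation*}
and suppose that
\begin{equation}\label{standing}
R\ge R_0,\qquad\eps L\le1,
\end{equation}
where $R_0$ is a sufficiently large constant. By Lemma~\ref{apriori}(i) we can fix a constant $A\ge2$ such that $\abs{w(z)/(2iz)-1}\le1/2$ for $\im z\ge A-1$, for every potential in the class.

Discard the pairs with both members outside $\D(R)$, so that all listed zeros lie in $\D(R+1)$. For $F=w,s$ define
\begin{equation*}
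P_F(z)=\prod_n\frac{z-\tilde a_n}{z-a_n}=\prod_n\left(1+\frac{a_n-\tilde a_n}{z-a_n}\right).
\end{equation*}
The function $\tilde F/(FP_F)$ has neither zeros nor poles in $\D(R)$. Hence there are analytic functions $h$ and $k$ in that disk with
\begin{equation}\label{fact}
\tilde w=wP_we^h,\qquad\tilde s=sP_se^k,\qquad k(z)=\sum_{j\ge0}c_jz^j.
\end{equation}

\begin{thm}\label{data}
Under the conditions above:
\begin{itemize}
\item[(i)] if $\im z=A$ and $\abs z\le\rho$, then
\begin{equation*}
\abs{\tilde w(z)/w(z)-1}\le C\eta,\qquad|\tilde s(z)-s(z)e^{k(z)}|\le C\eta(1+|e^{k(z)}|);
\end{equation*}
\item[(ii)] $\abs{e^{c_0}-1}\le C\eta$ and $\abs{c_2}\le CL^2R^{-3/2}$;
\item[(iii)] $\abs{k(z)-c_0-c_1z-c_2z^2}\le C\abs z^3/R^2$ in $\D(R/2)$;
\item[(iv)] $\abs{c_1}\le C$ and $\abs{\re c_1}\le C\eps/R$. Under Assumption~\ref{noshift}, $\abs{c_1}\le C\eps$.
\end{itemize}
\end{thm}

For $\eps=0$ and under Assumption~\ref{noshift}, this says that $\tilde s$ is close to $s$ at frequencies well below $R^{2/3}$. In section~\ref{kernel} we use it to bound the low frequencies of $g$, while the $L^p$ bound takes care of the high ones. The theorem is proved at the end of this section, after four lemmas.

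\subsection{Preliminary estimates}
Let $F$ be $w$ or $s$. By Lemma~\ref{apriori}(ii), $\abs{F(z)}\le Ce^{C\abs z}$, and $\abs{F(0)}\ge\delta$. Cauchy's estimate then gives a fixed disk about the origin free of zeros. With Jensen's formula it follows that $F$ has at most $Ct$ zeros in $\D(t)$ for every $t>0$. So each list has at most $CR$ members, and
\begin{equation}\label{sums}
\sum\abs{a_n}^{-1}\le CL,\qquad\sum\abs{a_n}^{-2}\le C.
\end{equation}
Expanding the product gives
\begin{equation}\label{prod}
\abs{P_F(z)-1}\le\exp\Bigl(\eps\sum\abs{z-a_n}^{-1}\Bigr)-1.
\end{equation}
Both \eqref{sums} and \eqref{prod} remain true with $\tilde a_n$ and $1/P_F$ in place of $a_n$ and $P_F$.

We need two facts about means. If $F$ is any entire function with $F(0)\neq0$, the identity $\abs{\log\abs F}=2\log^+\abs F-\log\abs F$ and subharmonicity give
\begin{equation}\label{nev}
\avg{\abs{\log\abs F}}_{\D(t)}\le2\avg{\log^+\abs F}_{\D(t)}-\log\abs{F(0)}.
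\end{equation}
If $\phi=\sum\phi_jz^j$ is analytic in $\D(R)$, integrating $\re\phi$ against $\overline z^j$ gives
\begin{equation}\label{coef}
\abs{\phi_j}\le2(j+1)R^{-j}\avg{\abs{\re\phi}}_{\D(R)},\qquad j\ge1.
\end{equation}

\begin{lem}\label{means}
For $F=w,s$, every $z\in\mathbb C$, and every $\tau\ge1$,
\begin{equation*}
\avg{\abs{\log\abs{P_F}}}_{\D(R)}\le C\eps,\qquad\avg{\abs{\log\abs{P_F}}}_{\D(z,\tau)}\le C\eps(\abs z/\tau+L).
\end{equation*}
For $j\ge1$, the $j$th Taylor coefficients of $h$ and $k$ are at most $C(j+1)R^{1-j}$ in modulus.
\begin{proof}
For any point $a$, the mean of $\abs{\zeta-a}^{-1}$ over $\zeta\in\D(z,\tau)$ is at most $C/(\tau+\abs{z-a})$. Differentiating $\log\abs{\zeta-a}$ as $a$ moves along the segment from $a_n$ to $\tilde a_n$, we get
\begin{equation*}
\avg{\abs{\log\abs{P_F}}}_{\D(z,\tau)}\le C\eps\sum\frac1{\tau+\abs{z-a_n}}.
\end{equation*}
For $\tau=R$ the sum is bounded, since it has at most $CR$ terms. In general the terms with $\abs{a_n}\le2\abs z$ contribute at most $C\abs z/\tau$, and the others at most $CL$ by \eqref{sums}. Finally, \eqref{fact}, \eqref{nev}, and the first estimate show that $\abs{\re h}$ and $\abs{\re k}$ have means at most $CR$ over $\D(R)$. Now apply \eqref{coef}.
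\end{proof}
\end{lem}

\subsection{The ratio of $\tilde w$ to $w$}
As in \cite{MSW}, we transfer an estimate from a disk in the upper half-plane to a disk about the origin. That this can be done at any scale $R^{\kappa}$ with $\kappa<1$ was shown for exact zeros by Geynts and Shkalikov \cite{GS16}.

\begin{lem}\label{wlem}
The logarithm $h$ can be chosen so that $\abs h\le C\eta$ in $\D(4\rho)$. Also $\abs{e^{\pm c_0}-1}\le C\eta$, and $\abs{\tilde w(z)/w(z)-1}\le C\eta$ when $\im z=A$ and $\abs z\le\rho$.
\begin{proof}
The zeros $a_n$ of $w$ lie below the line $\im z=A-1$. For $z\in\D(3i\rho,\rho)$ we therefore have $\abs{z-a_n}\ge\rho$, and so $\abs{a_n}\le5\abs{z-a_n}$. After adding a multiple of $2\pi i$ to $h$, we have in this disk
\begin{equation*}
h(z)=\log\frac{\tilde w(z)}{2iz}-\log\frac{w(z)}{2iz}-\sum\log\left(1+\frac{a_n-\tilde a_n}{z-a_n}\right)
\end{equation*}
with principal branches. By Lemma~\ref{apriori}(i) and \eqref{sums}, $\abs h\le C\eta$ there.

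Let $h_7$ be the Taylor polynomial of $h$ of degree seven at the origin. Lemma~\ref{means} gives $\abs{h-h_7}\le CR(\rho/R)^8=C/R$ in $\D(4\rho)$. Thus $\abs{h_7}\le C\eta$ in $\D(3i\rho,\rho)$. On polynomials of degree at most seven, the maximum norms over $\D(3i,1)$ and $\D(4)$ are equivalent. By scaling, $h_7$, and hence $h$, is bounded by $C\eta$ in $\D(4\rho)$.

The second identity in \eqref{ident} gives $e^{c_0}=e^{h(0)}P_w(0)/P_s(0)$. By the bound on $h$, \eqref{sums}, and \eqref{prod}, each of the three factors and its reciprocal is $1+O(\eta)$.

Let $\im z=A$ and $\abs z\le\rho$. Since $\abs{w(z)}\ge\abs z\ge2$, Lemma~\ref{apriori}(ii) gives $\abs{w(z+\zeta)/w(z)}\le Ce^{C\abs\zeta}$. There are no zeros of $w$ in $\D(z,1)$, so by Jensen's formula there are at most $Ct$ in $\D(z,t)$. Hence $\sum\abs{z-a_n}^{-1}\le CL$, and $P_w(z)=1+O(\eps L)$ by \eqref{prod}. The last claim now follows from \eqref{fact}.
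\end{proof}
\end{lem}

\subsection{The ratio of $\tilde s$ to $s$}
The zeros of $s$ may cluster near the line $\im z=A$, and then $P_s$ need not be close to one. But $s$ is small at such points, and this compensates.

\begin{lem}\label{slem}
If $\im z=A$ and $\abs z\le\rho$, then $|\tilde s(z)-s(z)e^{k(z)}|\le C\eta(1+|e^{k(z)}|)$.
\begin{proof}
There is nothing to prove if $\abs{s(z)}$ and $\abs{\tilde s(z)}$ are both less than $\eta$. Suppose $\sigma=\abs{s(z)}\ge\eta$, so that $1/R\le\sigma\le C$. By Lemma~\ref{apriori}(ii), $\abs{s(z+\zeta)}\le Ce^{C\abs\zeta}$. Cauchy's estimate shows that $s$ has no zero in $\D(z,\sigma/C)$, and Jensen's formula shows that it has at most $C(t+L)$ zeros in $\D(z,t)$. Summing over $\D(z,1)$ and over dyadic annuli about $z$, we find
\begin{equation*}
\sum\abs{z-a_n}^{-1}\le\frac{CL}\sigma+C\sum_{1\le2^j\le3R}\frac{2^j+L}{2^j}\le\frac{CL}\sigma.
\end{equation*}
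As $\eps L\le\sigma$, \eqref{prod} gives $\abs{P_s(z)-1}\le C\eps L/\sigma$. The claim follows from $\tilde s-se^k=se^k(P_s-1)$. If $\abs{\tilde s(z)}\ge\eta$, argue in the same way with $\tilde s-se^k=\tilde s(1-1/P_s)$.
\end{proof}
\end{lem}

Lemma~\ref{means} gives only $\abs{c_2}\le C/R$, which would confine us to frequencies below $R^{1/2}$. To do better we use the resonances. Where $s(z)s(-z)$ is large it is comparable to $w(z)w(-z)$, which is controlled by Lemma~\ref{wlem}.

\begin{lem}\label{c2lem}
$\abs{c_2}\le CL^2/\rho^2$.
\begin{proof}
Put $v(z)=\log\abs{s(z)s(-z)}$, $v^+=\max(v,0)$, $X(z)=2\re(c_2z^2)$, and
\begin{equation*}
E(z)=C_0L+\sum_{F=w,s}\bigl(\abs{\log\abs{P_F(z)}}+\abs{\log\abs{P_F(-z)}}\bigr).
\end{equation*}
If the constant $C_0$ is large enough, then almost everywhere in $\D(4\rho)$
\begin{equation}\label{two}
\abs{\tilde v-v-X}\le E,\qquad\abs{\tilde v^+-v^+}\le E.
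\end{equation}
The first inequality holds because $k(z)+k(-z)=2c_0+2c_2z^2+O(\rho^4/R^3)$ by Lemma~\ref{means}, where $\rho^4=R^3$, and $\abs{\re c_0}\le C$ by Lemma~\ref{wlem}. For the second, the last identity in \eqref{ident} gives $v^+=\log^+\abs{w(z)w(-z)}+O(L)$, and similarly for $\tilde v^+$. Then use \eqref{fact} and $\abs h\le C$.

If $v>E$ at some point, the second inequality in \eqref{two} forces $\tilde v>0$ and $\abs{\tilde v-v}\le E$ there. Hence at almost every point of $\D(4\rho)$,
\begin{equation}\label{dich}
v^+\le E\quad\text{or}\quad\abs X\le2E.
\end{equation}

Let $J=\lceil2L\rceil$ and $\tau=\rho/J$. Consider a disk $\D=\D(z,\tau)$ with $\rho\le\abs z\le2\rho-\tau$. By Lemma~\ref{means} there is a constant $C_1$ such that the means of $E$ over $\D$ and over $\D(\rho)$ are at most $C_1L$. In particular, $E>4C_1L$ on at most a quarter of $\D$.

The map $\zeta\mapsto2c_2\zeta^2$ is injective on $\D$ (we may assume $c_2\ne0$), and the modulus of its derivative lies between $2\abs{c_2}\rho$ and $8\abs{c_2}\rho$. Its image lies in a disk of radius $8\abs{c_2}\rho\tau$, which meets any strip of width $16C_1L$ in a set of area at most $CL\abs{c_2}\rho\tau$. So the proportion of $\D$ on which $\abs X\le8C_1L$ is at most
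\begin{equation*}
\frac{CL}{\abs{c_2}\rho\tau}\le\frac{CL^2}{\abs{c_2}\rho^2}.
\end{equation*}
If the right side exceeds $1/4$, the lemma is proved. Otherwise $\abs X\le2E$ on at most half of each such disk $\D$.

Let $M(t)$ be the maximum of the subharmonic function $v^+$ on $\abs z=t$. The sub-mean value inequality on the disks $\D$ and \eqref{dich} give
\begin{equation*}
M(t)\le C_1L+\tfrac12M(t+\tau),\qquad\rho\le t\le2\rho-\tau.
\end{equation*}
We iterate $J$ times. Since $M(2\rho)\le C\rho$ and $2^{-J}\le1/R$, we get $M(\rho)\le CL$. By \eqref{two}, both $v^+$ and $\tilde v^+$ have means at most $CL$ over $\D(\rho)$. By \eqref{nev}, so do $\abs v$ and $\abs{\tilde v}$. By \eqref{two} again, so does $\abs X$. But the mean of $\abs X$ over $\D(\rho)$ is a positive numerical multiple of $\abs{c_2}\rho^2$.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{data}]
Lemmas \ref{means}--\ref{c2lem} give (i), (ii), (iii), and $\abs{c_1}\le C$. The analytic function $k(z)-\overline{k(-\overline z)}$ has linear coefficient $2\re c_1$. By the first identity in \eqref{ident}, its real part is $\log\abs{P_s(-\overline z)}-\log\abs{P_s(z)}$. So $\abs{\re c_1}\le C\eps/R$ by Lemma~\ref{means} and \eqref{coef}. Under Assumption~\ref{noshift}, logarithmic differentiation of \eqref{fact} at the origin gives $c_1=\sum(1/\tilde a_n-1/a_n)$. This is $O(\eps)$ by \eqref{sums}.
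\end{proof}

\section{The size of the kernel $g$}\label{kernel}
For the rest of the paper fix $1<p<\infty$ and $1\le r\le p$, and set
\begin{equation}\label{exps}
\theta=1-\frac1p,\qquad\gamma=\frac1r-\frac1p.
\end{equation}
Thus $0\le\gamma\le\theta<1$. Constants may now also depend on $p$ and $r$.

\begin{thm}\label{gest}
In the setting of Theorem~\ref{data}, suppose that $\norm q_r\le Q$ and $\norm{\tilde q-q}_p\le Q$. Let $A\le\lambda\le R^{2/3}$ and $\abs{c_1}\lambda\le M$, and put
\begin{equation*}
\mu=\abs{c_1}\lambda+L^2R^{-3/2}\lambda^2+R^{-2}\lambda^3.
\end{equation*}
Then, with a constant that also depends on $M$,
\begin{equation*}
\norm g_*\le C(\lambda^{-\theta}+\mu\lambda^{\gamma-\theta}+\eta L).
\end{equation*}
\begin{proof}
Let $G(t)=e^{-2At}\int_{-\infty}^tg$. Since $g$ is supported in $[-\ell,3\ell]$, it is enough to bound $\norm G_\infty$. Lemma~\ref{glem} gives $\norm{G'}_p\le C$, so $\abs{G(t)-G(t')}\le C\abs{t-t'}^\theta$. Fix a Schwartz function $\phi$ such that $\hat\phi$ is supported in $[-1,1]$ and $\hat\phi(0)=1$. With $\phi_\lambda(t)=\lambda\phi(\lambda t)$ we have
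\begin{equation}\label{high}
\norm{G-G*\phi_\lambda}_\infty\le C\lambda^{-\theta}.
\end{equation}

Our hypotheses imply $\mu\le C$. By Theorem~\ref{data}(ii) and (iii), the analytic function
\begin{equation*}
N(z)=\frac{e^{k(z)-c_0}-1}{2iz}
\end{equation*}
is bounded by $C\mu/\lambda$ in $\D(4\lambda)$. Let $z=x+iA$ with $\abs x\le\lambda$, so that $\abs z\le2\lambda\le\rho$. Using \eqref{ghat}, Theorem~\ref{data}(i) and (ii), and then Lemma~\ref{apriori}(iii), we obtain
\begin{equation*}
\hat g(z)=\frac{w(z)s(z)}{2iz}\bigl(e^{k(z)-c_0}-1\bigr)+O(\eta)=2iz\,\hat q(z)N(z)+O(\eta+\mu/\lambda).
\end{equation*}
Also $\hat G(x)=-\hat g(z)/(2iz)$. Define $n$ by $\hat n(x)=\hat\phi(x/\lambda)N(x+iA)$, and let $q_A(t)=e^{-2At}q(t)$. Since $\int_{-\lambda}^\lambda\abs{x+iA}^{-1}dx\le C\log\lambda$, Fourier inversion yields
\begin{equation}\label{low}
\norm{G*\phi_\lambda+q_A*n}_\infty\le C(\eta+\mu/\lambda)\log\lambda\le C(\eta L+\mu\lambda^{1/r-1}).
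\end{equation}
Cauchy's estimates give $\abs{\hat n}\le C\mu/\lambda$ and $\abs{\hat n''}\le C\mu/\lambda^3$. As $\hat n$ is supported in $[-\lambda,\lambda]$, it follows that $\abs{n(t)}\le C\mu(1+\lambda\abs t)^{-2}$. By H\"older's inequality, $\norm{q_A*n}_\infty\le C\mu\lambda^{1/r-1}$. Combine this with \eqref{high} and \eqref{low}, and note that $1/r-1=\gamma-\theta$.
\end{proof}
\end{thm}

\section{The distance between two potentials}
From now on $\ell=1$, unless stated otherwise.

\begin{thm}\label{main}
Let $Q,\delta>0$, $1<p<\infty$, and $1\le r\le p$, and define $\theta$ and $\gamma$ by \eqref{exps}. There is a constant $C=C(Q,\delta,p,r)$ with the following property. Let $q,\tilde q\in B_\delta(Q)$ satisfy Assumption~\ref{noshift}, $\norm q_r\le Q$, and $\norm{q-\tilde q}_p\le Q$. If their data are $(R,\eps)$-close for some $R\ge1$ and $0\le\eps\le1$, then
\begin{equation*}
\sup_{x\in[-1,1]}\abs{\int_x^1(q-\tilde q)}\le C\left(R^{-\frac{2\theta}{3+\gamma}}+\eps^{\frac\theta{1+\gamma}}\right).
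\end{equation*}
\begin{proof}
Let $\lambda=\min(R^{2/(3+\gamma)},\eps^{-1/(1+\gamma)})$. We must show that $\norm{q-\tilde q}_*\le C\lambda^{-\theta}$. Since $\norm{q-\tilde q}_*\le2Q$, we may assume that $\lambda$ is large. Decreasing $R$ or increasing $\eps$, we may also assume that
\begin{equation*}
R=\lambda^{(3+\gamma)/2},\qquad\eps=\lambda^{-1-\gamma}.
\end{equation*}
Then \eqref{standing} holds and $A\le\lambda\le R^{2/3}$. Theorem~\ref{data}(iv) gives $\abs{c_1}\lambda\le C\lambda^{-\gamma}$. Because $\gamma<1$,
\begin{equation*}
\mu\le C\lambda^{-\gamma}+L^2\lambda^{-(1+3\gamma)/4}\le C\lambda^{-\gamma}.
\end{equation*}
Because $\theta<1$, $\eta L\le CL^2/\lambda\le C\lambda^{-\theta}$. Theorem~\ref{gest} and Lemma~\ref{glem} give the result.
\end{proof}
\end{thm}

The choice $r=1$ is the situation of \cite{B} and gives \eqref{new1}. The choice $r=p$ gives \eqref{new2}. In the latter case the fractional power of $\eps$ is caused by the normalization in Assumption~\ref{noshift}, as the next result shows.

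\begin{cor}[Stability modulo translations]\label{modshift}
Let $q,\tilde q\in B_\delta(Q)$ have $L^p$-norms at most $Q$ and $(R,\eps)$-close data, where $R\ge1$ and $0<\eps\le1/2$. Assumption~\ref{noshift} is not required. Then, with $C=C(Q,\delta,p)$,
\begin{equation*}
\inf_{\alpha\in\real}\norm{q-\tilde q(\cdot-\alpha)}_*\le C\left(R^{-2\theta/3}+\eps\log^2(1/\eps)\right).
\end{equation*}
\begin{proof}
Replace $R$ by $\min(R,\eps^{-3/(2\theta)})$, which changes the right side by at most a constant factor. As before we may assume that $R$ is large. Then \eqref{standing} holds and $L\le C\log(1/\eps)$. Take $\alpha=-\frac12\im c_1$. By Theorem~\ref{data}(iv), $q$ and $\tilde q(\cdot-\alpha)$ are supported in $[-\ell,\ell]$ for some $\ell=\ell(Q,\delta)$. The translation changes neither the zeros nor $\tilde s(0)$, and it replaces $c_1$ by $\re c_1=O(1/R)$. Apply Theorem~\ref{gest} and Lemma~\ref{glem} to the new pair, with this $\ell$, with $2Q$ for $Q$, and with $r=p$ and $\lambda=R^{2/3}$. Since $\mu\le C$, the resulting bound is $C(R^{-2\theta/3}+LR^{-3/4}+\eps L^2)$.
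\end{proof}
\end{cor}

\section{Sharpness of the estimates}
Call a pair $q,\tilde q\in B_\delta(Q)$ \emph{admissible} if it satisfies Assumption~\ref{noshift} and $\norm q_r$, $\norm{\tilde q}_r$, and $\norm{q-\tilde q}_p$ are all at most $Q$.

\begin{thm}\label{sharp}
Let $Q>0$, $1<p<\infty$, and $1\le r\le p$. There is $c>0$ such that the following hold for every sufficiently small $\delta>0$.
\begin{itemize}
\item[(i)] For every large $R$ there is an admissible pair such that $\tilde w=w$, the functions $s$ and $\tilde s$ have the same zeros in $\D(R)$, and
\begin{equation*}
\norm{q-\tilde q}_*\ge cR^{-2\theta/(3+\gamma)}.
\end{equation*}
If $r=p$, the inequality persists after any translation of either potential.
\item[(ii)] For every small $\eps>0$ there is an admissible pair such that $\tilde w=w$, the data are $(R,\eps)$-close for all $R$, and
\begin{equation*}
\norm{q-\tilde q}_*\ge c\,\eps^{\theta/(1+\gamma)}.
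\end{equation*}
\end{itemize}
\end{thm}

For large $R$ and small $\eps$ both pairs have $(R,\eps)$-close data, so one of them attains the bound of Theorem~\ref{main} up to a constant factor. They are built with a two-step Darboux--Crum transformation \cite{C,DT}, which we describe first.

\begin{lem}\label{flip}
Let $q$ be supported in an interval $[x_0,x_1]$, and let $s(\zeta)=0$ with $\re\zeta>0$ and $\kappa=\im\zeta>0$. Put
\begin{equation*}
I(x)=\int_x^\infty\abs{f(t,\zeta)}^2dt,\qquad q^\sharp=q-2(\log I)'',\qquad\alpha=\frac{2\kappa}{\abs\zeta^2},
\end{equation*}
and $T_\zeta q=q^\sharp(\cdot-\alpha)$.
\begin{itemize}
\item[(i)] The function $q^\sharp$ is real, integrable, and supported in $[x_0,x_1]$. Passing from $q$ to $T_\zeta q$ preserves $w$ and multiplies $s$ by
\begin{equation*}
\beta_\zeta(z)=e^{2i\alpha z}\frac{(z+\zeta)(z-\overline\zeta)}{(z-\zeta)(z+\overline\zeta)}.
\end{equation*}
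It also preserves $s(0)$ and $s'(0)$.
\item[(ii)] If $\norm q_1\le1$ and $\kappa\ge2$, then $\norm{T_\zeta q}_1\le120$.
\end{itemize}
\begin{proof}
(i) Let $\varphi=f(\cdot,\zeta)$. Differentiation shows that
\begin{equation*}
\varphi\overline\varphi'-\varphi'\overline\varphi=(\overline\zeta^2-\zeta^2)I,
\end{equation*}
which is nowhere zero. In particular $\varphi$ has no zeros. The operator $D_1=d/dx-\varphi'/\varphi$ maps solutions of \eqref{se} to solutions for the potential $q-2(\varphi'/\varphi)'$. One of these, with $z=\overline\zeta$, is $\psi=D_1\overline\varphi=(\overline\zeta^2-\zeta^2)I/\varphi$, which has no zeros either. Let $D_2=d/dx-\psi'/\psi$. Then $D_2D_1$ maps solutions for $q$ to solutions for $q-2(\varphi'/\varphi+\psi'/\psi)'=q^\sharp$.

Since $s(\zeta)=0$, on each side of $[x_0,x_1]$ the function $\varphi$ is a multiple of $e^{i\zeta x}$, and so $\psi$ is a multiple of $e^{-i\overline\zeta x}$. Thus $q^\sharp=0$ there, and
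\begin{equation*}
D_2D_1e^{\pm izx}=-(\pm z-\zeta)(\pm z+\overline\zeta)e^{\pm izx}.
\end{equation*}
The Jost solution for $q^\sharp$ is therefore $-D_2D_1f/((z-\zeta)(z+\overline\zeta))$. Reading off its coefficients on the left and translating by $\alpha$ gives the assertions about $w$ and $s$. Finally $\beta_\zeta(0)=1$, and for real $x$
\begin{equation}\label{logder}
\frac{\beta_\zeta'(x)}{\beta_\zeta(x)}=4i\im\left(\frac\zeta{\zeta^2-x^2}-\frac1\zeta\right)=4ix^2\im\frac1{\zeta(\zeta^2-x^2)},
\end{equation}
so $\beta_\zeta'(0)=0$.

(ii) Let $m=m(\cdot,\zeta)$, a bounded function on $\real$. By \eqref{volt},
\begin{equation*}
m'(x)=-\int_x^\infty e^{2i\zeta(t-x)}q(t)m(t)\,dt.
\end{equation*}
Hence $\norm{m-1}_\infty\le\norm{m'}_1\le\norm m_\infty/(2\kappa)$. It follows that $\abs{m-1}\le1/3$ and $\|(\abs m^2)'\|_1\le2/\kappa$. The function
\begin{equation*}
J(x)=2\kappa e^{2\kappa x}I(x)=2\kappa\int_0^\infty e^{-2\kappa t}\abs{m(x+t)}^2dt
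\end{equation*}
satisfies $J\ge4/9$, $\norm{J'}_1\le2/\kappa$, and $J'=2\kappa(J-\abs m^2)$. Therefore $\norm{J'}_\infty\le\norm{J''}_1\le8$. So $(\log I)''=J''/J-(J'/J)^2$ has $L^1$-norm at most $59$.
\end{proof}
\end{lem}

Both examples contain a narrow bump. Fix a real $b\in C_c^\infty(-\frac12,\frac12)$ with $\abs b\le1$, $\int b=0$, and $b\ge\frac12$ on $[0,\frac14]$. For $\lambda\ge1$ let $b_\lambda(x)=\lambda^{1/r}b(\lambda x)$. Then
\begin{equation*}
\norm{b_\lambda}_1\le1,\qquad\norm{b_\lambda}_r\le1,\qquad\hat b_\lambda(z)=\lambda^{1/r-1}\hat b(z/\lambda).
\end{equation*}
We also fix a sufficiently small amplitude $a>0$, with $a\le\min(1,Q)/4$, independent of $R$ and $\eps$. Any $\delta\le a/4$ will do.

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Let $\lambda=\sigma R^{2/(3+\gamma)}$ and $\nu=\lambda^3/R^2=\sigma^{3+\gamma}\lambda^{-\gamma}$. The number $\sigma\in(0,1)$ will be chosen small, and then $R$ is taken large. Constants denoted by $C$ depend on neither. Define
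\begin{equation*}
q=a\left(\mathbf 1_{[-1/4,1/4]}-e^{-R}\mathbf 1_{[-1/2,-1/4]}+b_\lambda\right).
\end{equation*}
Then $\norm q_1,\norm q_r\le2a$. By Lemma~\ref{apriori}(ii), $s(0)=a(\frac12-\frac14e^{-R})+O(a^2)\ge a/4$.

\emph{The zeros.} The exponentially small step creates many zeros of $s$ at height $2R$. Let $N=\lfloor R/100\rfloor$, and let $z=2iR+4\pi n+\xi$ with $1\le n\le N$ and $\abs\xi\le1$. Both $\abs z$ and $\im z$ are comparable to $R$, and $m(x,z)=1+O(1/R)$. So \eqref{ws} gives
\begin{equation*}
\frac{s(z)}a=\frac{e^{-iz/2}(1+O(1/R))-e^{-R-iz}(1+O(1/R))}{-2iz}+O(e^{\im z/\lambda}).
\end{equation*}
Hence $-2ize^{iz/2}s(z)/a=1-e^{-i\xi/2}+O(1/R)$. By Rouch\'e's theorem, $s$ has a zero $\zeta_n\in\D(2iR+4\pi n,1)$ for each $n\le N$.

Set $q_0=q$, $q_j=T_{\zeta_j}q_{j-1}$, and $\tilde q=q_N$. This is legitimate because the $n$th step removes only the zeros $\zeta_n$ and $-\overline{\zeta_n}$. The translations add up to at most $2N/R\le1/50$, so every $q_j$ is supported in $[-1,1]$. By Lemma~\ref{flip}, $\tilde w=w$, $\tilde s(0)=s(0)$, Assumption~\ref{noshift} holds, and no zero in $\D(R)$ is created or removed.

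\emph{The phase.} On the real line $\prod_{n\le j}\beta_{\zeta_n}=e^{i\Phi_j}$, where $\Phi_j$ is real and odd. Write $\zeta_n=i\abs{\zeta_n}e^{-i\chi}$, where $0<\chi<1/10$. Then
\begin{equation*}
\im\frac1{\zeta_n(\zeta_n^2-x^2)}=\frac1{\abs{\zeta_n}}\re\frac{e^{i\chi}}{x^2+\abs{\zeta_n}^2e^{-2i\chi}}.
\end{equation*}
The last fraction has argument between $\chi$ and $3\chi$, so the whole expression is positive and comparable to $R^{-1}(x^2+R^2)^{-1}$. By \eqref{logder},
\begin{equation}\label{phase}
0\le\Phi_j'(x)\le\frac{Cx^2}{R^2}\quad(x\in\real),\qquad\Phi_N'(x)\ge\frac{x^2}{CR^2}\quad(\abs x\le R).
\end{equation}
Let $g_j$ be the function of Lemma~\ref{glem} for the pair $q,q_j$. Since $\hat q(x)-a\hat b_\lambda(x)=O(1/\abs x)$, formula \eqref{ghat} and Lemma~\ref{apriori}(iii) give
\begin{equation}\label{gj}
\hat g_j(x)=\bigl(a\hat b_\lambda(x)+e(x)\bigr)\bigl(e^{i\Phi_j(x)}-1\bigr),\qquad\abs{e(x)}\le C/\abs x.
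\end{equation}
The function $e$ depends only on $q$, so no bound on $q_j$ has been used here.

\emph{Admissibility.} Define $y_j$ by $\hat y_j(\xi)=\hat b(\xi)(e^{i\Phi_j(\lambda\xi)}-1)$. By \eqref{phase}, $\hat y_j$ and its derivative are bounded by $C\nu(1+\abs\xi)^{-2}$. Hence $\norm{y_j}_1+\norm{y_j}_\infty\le C\nu$. The part of $g_j$ that comes from $\hat b_\lambda$ in \eqref{gj} is $a\lambda^{1/r}y_j(\lambda t)$, and its $L^p$-norm is at most $C\nu\lambda^\gamma\le C\sigma^3$.

The other part has Fourier transform bounded by $C\min(x^2/R^2,1/\abs x)$. As $R\to\infty$, this majorant tends to zero in every Lebesgue space with exponent in $(1,2]$. By the Hausdorff--Young inequality, this part of $g_j$ tends to zero in $L^{\max(p,2)}$. Since $g_j$ is supported in $[-1,3]$, we conclude that
\begin{equation}\label{gjp}
\norm{g_j}_p\le C\sigma^3+o(1)\qquad(R\to\infty),
\end{equation}
uniformly in $j$.

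We claim that $\norm{q_j-q}_p\le a$ for all $j\le N$. If this holds for $j-1$, then $\norm{q_{j-1}}_1\le4a\le1$, and so $\norm{q_j}_1\le120$ by Lemma~\ref{flip}(ii). Lemma~\ref{glem} then gives $\norm{q_j-q}_p\le C\norm{g_j}_p$ with an absolute constant. By \eqref{gjp} this is at most $a$ when $\sigma$ is small and $R$ is large, independently of $j$. The claim follows by induction. In particular $\norm{\tilde q}_1,\norm{\tilde q}_r\le4a$, and the pair is admissible.

\emph{The lower bound.} Write $g=g_N$ and $\Phi=\Phi_N$, and let $S=\int g(t)b'''(\lambda t)\,dt$. Integration by parts gives $\abs S\le C\norm g_*$. On the other hand, Parseval's formula, \eqref{phase}, \eqref{gj}, and the oddness of $\Phi$ give
\begin{align*}
S&=-\frac{8i}\pi\int\hat g(\lambda\xi)\,\xi^3\,\overline{\hat b(\xi)}\,d\xi\\
&=\frac{8a}\pi\lambda^{1/r-1}\int\xi^3\sin\Phi(\lambda\xi)\,|\hat b(\xi)|^2\,d\xi+O(\nu/\lambda).
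\end{align*}
By \eqref{phase}, $\xi^3\Phi(\lambda\xi)$ is nonnegative, and it is at least $\nu\xi^6/C$ for $\abs\xi\le1$. Also $\abs{\sin\Phi(\lambda\xi)-\Phi(\lambda\xi)}\le C\nu^2\xi^6$. So the last integral is at least $\nu/C-C\nu^2$, where $\nu\le\sigma^3$. Now fix $\sigma$ sufficiently small. For large $R$, Lemma~\ref{glem} shows that $\norm{q-\tilde q}_*$ is at least a positive multiple of
\begin{equation*}
\nu\lambda^{1/r-1}=\sigma^{3+\gamma}\lambda^{-\theta}=\sigma^{3+\gamma-\theta}R^{-2\theta/(3+\gamma)}.
\end{equation*}

\emph{Translations.} Let $r=p$, so that $\nu=\sigma^3$. If the last assertion of (i) fails for every $c>0$, then there are numbers $\alpha_R$ such that $\lambda^\theta\norm{\tilde q-q(\cdot-\alpha_R)}_*\to0$ along a sequence $R\to\infty$. For a function $v$ write $v^\flat(t)=\lambda^{-1/p}v(t/\lambda)$, so that $\|v^\flat\|_*=\lambda^\theta\norm v_*$. Then $q^\flat\to ab$ uniformly, and $(\tilde q-q-g)^\flat\to0$ uniformly by Lemma~\ref{glem}.

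By \eqref{logder} and \eqref{phase}, $\Phi(\lambda\xi)=\omega_R\xi^3+O(\lambda^5R^{-4}\abs\xi^5)$ with $\omega_R$ comparable to $\sigma^3$. Pass to a subsequence with $\omega_R\to\omega>0$. By \eqref{gj}, $\tilde q^\flat$ converges in the sense of distributions to the function $y$ with $\hat y(\xi)=a\hat b(\xi)e^{i\omega\xi^3}$. By the choice of $\alpha_R$, the function $y$ is also the limit of $ab(\cdot-\lambda\alpha_R)$. So $y$ is either zero or a translate of $ab$. Both are impossible, because $\omega\ne0$ and the zeros of $\hat b$ are isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Let $\lambda=\eps^{-1/(1+\gamma)}$, and for $-1\le t\le1$ define
\begin{equation*}
q_t(x)=a\left(e^{tx}\mathbf 1_{[-1/2,1/2]}(x)+b_\lambda(x)\right).
\end{equation*}
Then $\norm{q_t}_1,\norm{q_t}_r\le3a$. Let $s_t$ be the corresponding function $s$. Since $\hat b(0)=0$, Lemma~\ref{apriori}(ii) gives, for $\abs z\le5$,
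\begin{equation*}
\frac{s_t(z)}a=\frac{\sin(z-it/2)}{z-it/2}+O(a+1/\lambda).
\end{equation*}
For small $a$ and $\eps$ it follows that $s_t(0)\ge a/4$. By Rouch\'e's theorem, $s_t$ has exactly one zero $\zeta(t)$ in $\D(\pi,1)$, and $\abs{\zeta(t)-\pi-it/2}<1/4$. This zero depends continuously on $t$, and $\im\zeta(-1)<-1/4$ while $\im\zeta(1)>1/4$. Choose $t$ so that $\zeta=\zeta(t)$ has imaginary part $\eps/2$, and put $q=q_t$ and $\tilde q=T_\zeta q$.

By Lemma~\ref{flip}, $\tilde w=w$, $\tilde s(0)=s(0)$, and Assumption~\ref{noshift} holds. The zeros $\zeta$ and $-\overline\zeta$ of $s$ move a distance $\eps$, to $\overline\zeta$ and $-\zeta$, and all other zeros stay fixed. The translation $\alpha=\eps/\abs\zeta^2$ lies between $\eps/18$ and $\eps/4$.

On $[-\frac12,\frac12]$ we have $I\ge\int_{1/2}^\infty e^{-\eps x}dx\ge1/(2\eps)$, while $I'$ and $I''$ are bounded independently of $\eps$. Hence $\|q^\sharp-q\|_\infty\le C\eps$. It follows that $\norm{\tilde q}_1,\norm{\tilde q}_r\le3a+C\eps$ and
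\begin{equation*}
\norm{\tilde q-q}_p\le C\eps+\norm{q(\cdot-\alpha)-q}_p\le C\eps+4a+a\alpha\lambda^{1+\gamma}\norm{b'}_p\le C(\eps+a).
\end{equation*}
So the pair is admissible when $a$ and $\eps$ are small. Finally, $\lambda\alpha\le1/4$, and therefore
\begin{equation*}
\norm{\tilde q-q}_*\ge\int_0^\alpha q\,dx-C\eps\ge\frac a{36}\,\eps\lambda^{1/r}-C\eps.
\end{equation*}
Since $\lambda\to\infty$ as $\eps\to0$ and $\eps\lambda^{1/r}=\eps^{\theta/(1+\gamma)}$, this proves (ii).
\end{proof}

\end{document}
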